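\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{parg}[thm]{}
\newcommand{\ph}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ol}{\mathcal{O}}
\newcommand{\N}{\mathcal{N}_1}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\ord}{\operatorname{ord}}

\title{On the Picard number of singular Fano varieties\\ with given pseudo-index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $X$ be a complex log canonical Fano variety of fixed dimension $n\geq 5$. We show that a lower bound $\iota$ on the anticanonical degree of rational curves bounds the Picard number of $X$ if and only if $\iota>1$. In particular, we construct Gorenstein log canonical Fano fivefolds, with very ample anticanonical divisor, whose Picard number is arbitrarily large. For every $\iota<1$ we also construct toric Fano fivefolds with pseudo-index at least $\iota$ and arbitrarily large Picard number; for $\iota=1$ there are no such toric varieties.
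\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

Let $X$ be a complex Fano variety of dimension $n$, with log canonical (lc) singularities, and consider its \emph{pseudo-index} $\iota_X$, the least anticanonical degree of a rational curve in $X$. We ask when $n$ and $\iota_X$ suffice to bound the Picard number $\rho_X$.

The generalized Mukai conjecture \cite{BCDD} is the inequality
$$\rho_X(\iota_X-1)\leq n$$
for Fano manifolds. It is proved in the recent preprint \cite{OAI}. Among singular varieties it is known, for instance, for toric log Fano pairs \cite{Fuj19}. However, it gives no information when $\iota_X\leq 1$.

If $X$ is smooth, then $\rho_X$ is bounded in terms of $n$ also when $\iota_X=1$, by \cite{KMM}. The same is true for Gorenstein Fano varieties with canonical singularities, by \cite{Bir}. In the Gorenstein toric case the sharp bound is $2n$, see \cite{Cas06,HN}. In all these situations the varieties themselves form a bounded family.

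This is no longer so for klt or lc singularities. The cones over rational normal curves are klt, the cones over elliptic normal curves are Gorenstein and lc, and both form unbounded families with $\iota_X\geq 1$. These examples have Picard number one, so one may still hope for a bound on $\rho_X$. Our main result says that there is none.

\begin{thm}\label{examples}
Let $k$ be a positive integer and $\iota<1$ a real number. There exist:
\begin{enumerate}[$(i)$]
\item a Gorenstein lc Fano variety $X$ of dimension $5$, with $-K_X$ very ample and $\rho_X>k$;
\item a toric Fano variety $X$ of dimension $5$, with $\iota_X\geq\iota$ and $\rho_X>k$;
\item a projective toric variety $X$ of dimension $4$ with $\rho_X>k$, and a reduced invariant divisor $\Delta$ on $X$, such that $-(K_X+\Delta)$ is Cartier and ample.
\end{enumerate}
In each case $X$ contains $k$ pairwise disjoint prime Cartier divisors, with linearly independent numerical classes.
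\end{thm}

To our knowledge these are the first such examples. The values of the pseudo-index in Theorem \ref{examples} cannot be improved, and we obtain the following answer to our question.

\begin{thm}\label{main}
Let $n\geq 5$ be an integer and $\iota$ a positive real number. The Picard numbers of the $n$-dimensional lc Fano varieties with pseudo-index at least $\iota$ are bounded if and only if $\iota>1$.

The same holds for log Fano pairs of any fixed dimension $n\geq 4$.
\end{thm}

Thus the range where the Mukai inequality is empty is exactly the range where no bound exists. In the toric case the critical value falls on the other side.

\begin{corollary}\label{toric}
Let $n\geq 5$. The Picard numbers of the $n$-dimensional toric Fano varieties with pseudo-index at least $\iota$ are bounded if and only if $\iota\geq 1$.
\end{corollary}

For klt Fano varieties of dimension $n\geq 5$, the Picard number is therefore bounded when $\iota>1$ and unbounded when $\iota<1$. We do not settle the remaining value $\iota=1$ for klt varieties that are not toric. Nor do we determine the critical value in dimensions smaller than those above.

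In a Fano manifold, the curves lying in a prime divisor $D$ span a subspace $\N(D,X)\subseteq\N(X)$ of codimension at most $8$ \cite{Cas12}. This has been extended in \cite{DN} to $\Q$-factorial Gorenstein Fano varieties with canonical singularities and finitely many non-terminal points. Theorem \ref{examples} shows that such a bound cannot hold for all Gorenstein lc Fano varieties.

\begin{corollary}\label{defect}
The codimension of $\N(D,X)$ is unbounded when $X$ varies among Gorenstein lc Fano fivefolds and $D$ among prime Cartier divisors in $X$.
\end{corollary}

The role of the value $1$ is explained by the following Lefschetz property, which holds with no assumption on the pseudo-index.

\begin{thm}\label{lefschetz}
Let $(X,\Delta)$ be a log Fano pair and $Y\subsetneq X$ an lc center. Then $\N(X)$ is spanned by $\N(Y,X)$ and by the classes of the rational curves $C$ with $-(K_X+\Delta)\cdot C\leq 1$.
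\end{thm}

For $X$ smooth and $\Delta$ reduced with simple normal crossings, a Lefschetz property of this kind, in pseudo-index at least $2$, is due to Fujita \cite{Fuj14}. Rational curves of degree at most $1$ meeting the non-klt locus also appear in Fujino's cone theorem \cite{Fn}.

\medskip

\noindent\textbf{Outline of the paper.}
Section \ref{Centers} deals with lc centers. We choose a divisor $E$ with log discrepancy zero over $Y$ and run a Mori program for $-E$. We stop at the first extremal ray on which a given divisor, numerically trivial on $Y$, is non-zero. This ray has one-dimensional fibers, and the connectedness theorem bounds their degree, which gives Theorem \ref{lefschetz}. The study of a Mori program for the opposite of a prime divisor comes from \cite[\S 2]{Cas12}. We then show that a divisor with small log discrepancy allows us to create an lc center while decreasing the pseudo-index only slightly.

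Section \ref{Large} contains the examples. We take a cone over a variety $S$ with a line as vertex, so that its rulings have degree about $2$. Then we blow up disjoint subvarieties of the base $S$, along which the log discrepancy is zero or nearly zero. Each blow-up has discrepancy about $1$, so the rulings keep degree about $1$. The polarization of $S$ can be arbitrarily positive, hence the number of blow-ups is not restricted.

In section \ref{Appl} we prove Theorem \ref{main} and the two corollaries.

\medskip

\noindent\textbf{Notation and terminology}\\
All varieties are complex. For singularities of pairs we follow \cite{KM}.\\
A \emph{log Fano pair} is an lc pair $(X,\Delta)$, where $X$ is normal and projective, $\Delta$ is an effective $\Q$-divisor, and $-(K_X+\Delta)$ is ample. Its \emph{pseudo-index} is the minimum of $-(K_X+\Delta)\cdot C$ over the rational curves $C\subseteq X$.\\
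If $\Delta=0$ we call $X$ an \emph{lc Fano variety}. We do not assume that $X$ is $\Q$-factorial.\\
A pair is \emph{$\delta$-lc} if all its log discrepancies are at least $\delta$.\\
$\N(X)$ denotes the space of real one-cycles up to numerical equivalence, and $\rho_X$ its dimension. For $Y\subseteq X$ closed, $\N(Y,X)$ is the image of $\N(Y)$ in $\N(X)$.\\
A \emph{contraction} is a projective surjective morphism of normal varieties, with connected fibers.\\
$\pr_S(\mathcal{F})$ is the bundle of one-dimensional quotients of $\mathcal{F}$.

\section{Mori programs and lc centers}\label{Centers}

\subsection{Running a Mori program for $-E$}

\begin{lemma}\label{program}
Let $(V,\Theta)$ be a projective $\Q$-factorial dlt pair, and $E\subset V$ a prime divisor with $K_V+\Theta\sim_{\Q}-E$. There is a sequence
$$V=V_0\dashrightarrow V_1\dashrightarrow\cdots\dashrightarrow V_m$$
of divisorial contractions and flips for $K_V+\Theta$, with the following properties. Here $E_i\subset V_i$ is the transform of $E$.
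\begin{enumerate}[$(1)$]
\item For $i=0,\dots,m$ the variety $V_i$ is $\Q$-factorial and klt, and it has an extremal ray $R_i$ with $E_i\cdot R_i>0$. For $i<m$ the map $V_i\dashrightarrow V_{i+1}$ is the contraction $\ph_i\colon V_i\to W_i$ of $R_i$, or its flip. The contraction $\ph_m\colon V_m\to W_m$ of $R_m$ is of fiber type.
\item Each $E_i$ is a prime divisor, and $V_i\dashrightarrow V$ restricts to an open immersion on $V_i\smallsetminus E_i$.
\item Let $M$ be a nef $\Q$-divisor on $V$, with push-forward $M_i$ on $V_i$. Let $C\not\subseteq E_i$ be an irreducible curve in $V_i$, with transform $\widetilde{C}\subseteq V$. Then $M\cdot\widetilde{C}\leq M_i\cdot C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ be an ample divisor such that $K_V+\Theta+A$ is nef. For a small rational $\ep>0$, the divisor $K_V+\Theta+\ep A$ is not pseudo-effective, and $\Theta+\ep A$ is $\Q$-linearly equivalent to a klt boundary. By \cite[Corollary 1.3.3]{BCHM}, the Mori program for $K_V+\Theta+\ep A$ with scaling of $A$ ends with a contraction of fiber type. The transforms of $A$ are positive on all the rays involved. Hence these rays are negative for $K_V+\Theta$, that is, positive for $E$. This gives $(1)$.

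Statement $(2)$ is proved as in \cite[\S 2.2]{Cas12}. The exceptional divisor of an elementary contraction is negative on its ray, so $E_i$ is never contracted. Let $i<m$. The divisor $E_i$ meets every positive-dimensional fiber of $\ph_i$. Thus both $V_i$ and $V_{i+1}$ are isomorphic to $W_i$ over $W_i\smallsetminus\ph_i(E_i)$. The inverse image of $\ph_i(E_i)$ in $V_{i+1}$ is $E_{i+1}$. This is clear for a divisorial contraction. For a flip it holds because $E_{i+1}$ is negative on the flipped curves, and so contains them. Hence $V_{i+1}\smallsetminus E_{i+1}$ is an open subset of $V_i\smallsetminus E_i$.

For $(3)$, let $p$ and $q$ be the projections to $V$ and $V_i$ of the normalized graph of $V\dashrightarrow V_i$. Write $q^*M_i=p^*M+F$. The divisor $F$ is $q$-exceptional and $-F$ is $q$-nef, so $F$ is effective by \cite[Lemma 3.39]{KM}. By $(2)$ its support lies over $E_i$, hence it does not contain the transform of $C$.
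\end{proof}

The next lemma uses a standard device for contractions with one-dimensional fibers, namely a local divisor transversal to one component.

\begin{lemma}\label{degreeone}
Let $V$ be a $\Q$-factorial klt variety, $(V,\Delta)$ an lc pair, and $E$ a component of $\Delta$ with coefficient $1$. Let $\ph\colon V\to W$ be a contraction which is finite on $E$, and assume that $E$ and $-(K_V+\Delta)$ are $\ph$-ample.

Then every irreducible curve $C$ contracted by $\ph$ is rational, and $-(K_V+\Delta)\cdot C\leq 1$.
\end{lemma}

\begin{proof}
Since $E$ is $\ph$-ample and finite over $W$, the fibers of $\ph$ have dimension at most $1$. For a small rational $\ep>0$ the pair $(V,(1-\ep)\Delta)$ is klt, and $-(K_V+(1-\ep)\Delta)$ is $\ph$-ample. Kawamata--Viehweg vanishing gives $R^1\ph_*\ol_V=0$. As $R^2\ph_*$ vanishes on coherent sheaves, we get $H^1(C,\ol_C)=0$, so $C\cong\pr^1$.

Suppose that $-(K_V+\Delta)\cdot C>1$, and set
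$$\Delta_\ep:=E+(1-\ep)(\Delta-E).$$
The non-klt locus of $(V,\Delta_\ep)$ is exactly $E$. For small $\ep$, the divisor $-(K_V+\Delta_\ep)$ is $\ph$-ample and has degree greater than $1$ on $C$.

Let $w:=\ph(C)$, and let $\Phi$ be the reduced fiber over $w$. A general very ample divisor $A\subset V$ meets $\Phi$ transversally, at smooth points of $\Phi$ outside $E$. In particular $A$ is finite over a neighborhood of $w$. After replacing $W$ by an \'etale neighborhood of $w$, we may assume that $A$ is a disjoint union of Cartier divisors, each meeting $\Phi$ in one point. Let $D$ be one of them which meets $C$.

We have $D\cdot C=1$, and $D$ is disjoint from the other components of $\Phi$. Hence $-(K_V+\Delta_\ep+D)$ is ample on $\Phi$, and after shrinking $W$ it is $\ph$-ample. By the Koll\'ar--Shokurov connectedness theorem \cite[Theorem 17.4]{K92}, the non-klt locus of $(V,\Delta_\ep+D)$ meets $\Phi$ in a connected set. But this locus is $E\cup D$, which meets $\Phi$ in a finite set with at least two points, a contradiction.
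\end{proof}

\begin{proof}[Proof of Theorem \ref{lefschetz}]
Set $H:=-(K_X+\Delta)$. The subspace in the statement is defined over $\Q$. It is therefore enough to consider a Cartier divisor $L\not\equiv 0$ on $X$ which is numerically trivial on $Y$, and to find a rational curve $C'$ with
$$L\cdot C'\neq 0\quad\text{and}\quad H\cdot C'\leq 1.$$

Take a $\Q$-factorial dlt modification $\pi\colon V\to X$, with $K_V+\Delta_V=\pi^*(K_X+\Delta)$, such that $\Delta_V$ has a component $E$ of coefficient $1$ with $\pi(E)=Y$. To get it, apply the construction of \cite[Theorem 1.34]{Kol13} to a log resolution containing an lc place over $Y$; lc places are not contracted in that construction.

Since $\pi^*H$ is semiample, there is an effective $G\sim_\Q\pi^*H$ such that $(V,\Delta_V+G)$ is dlt. We apply Lemma \ref{program} with $\Theta:=\Delta_V+G-E$. Let $\Delta_i$, $G_i$, $L_i$ be the push-forwards to $V_i$ of $\Delta_V$, $G$, $\pi^*L$. As $K_V+\Delta_V+G\sim_\Q 0$, all the pairs $(V_i,\Delta_i+G_i)$ have the same discrepancies. In particular $(V_i,\Delta_i)$ is lc.

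Suppose that $i<m$, that $L_i$ is numerically trivial on $E_i$, and that $L_i\cdot R_i=0$. By \cite[Theorem 3.7(4)]{KM}, $L_i$ and $L_{i+1}$ are, up to $\Q$-linear equivalence, pull-backs of the same $\Q$-Cartier divisor on $W_i$. This divisor is numerically trivial on $\ph_i(E_i)$, so $L_{i+1}$ is numerically trivial on $E_{i+1}$.

If $L_i\cdot R_i=0$ for all $i\leq m$, then $L_m$ is the pull-back of a divisor which is numerically trivial on $\ph_m(E_m)=W_m$. This gives $L_m\equiv 0$ and hence $L\equiv 0$, which is excluded.

Let then $i$ be the first index with $L_i\cdot R_i\neq 0$. By the above, $L_i$ is numerically trivial on $E_i$, so $\ph_i$ is finite on $E_i$. Moreover $\pi^*L$ and $L_i$ have numerically equivalent pull-backs to a common resolution.

Let $C$ be an irreducible curve contracted by $\ph_i$. It is not contained in $E_i$, so it has a transform $\widetilde{C}\subseteq V$, and
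$$\pi^*L\cdot\widetilde{C}=L_i\cdot C\neq 0.$$
Thus $C':=\pi(\widetilde{C})$ is a curve with $L\cdot C'\neq 0$. By \ref{program}$(3)$ we have
$$0<H\cdot C'\leq\pi^*H\cdot\widetilde{C}\leq-(K_{V_i}+\Delta_i)\cdot C.$$
In particular $-(K_{V_i}+\Delta_i)$ is $\ph_i$-ample. Lemma \ref{degreeone} now shows that $C$, and hence $C'$, is rational, and that $H\cdot C'\leq 1$.
\end{proof}

\subsection{Divisors with small log discrepancy}

\begin{lemma}\label{cheap}
Let $(X,\Delta)$ be a klt log Fano pair of dimension $n$ and pseudo-index at least $1$. Let $E$ be a prime divisor over $X$ (possibly on $X$) with log discrepancy $a\leq 1/2$.

Then there exist an effective $\Gamma\sim_\Q-(K_X+\Delta)$ and a rational number $c$, with $0<c\leq 4na$, such that $(X,\Delta+c\Gamma)$ is lc and not klt.
\end{lemma}

\begin{proof}
Set $H:=-(K_X+\Delta)$. By \cite[Corollary 1.4.3]{BCHM} there is a birational contraction $\pi\colon V\to X$, with $V$ $\Q$-factorial, such that $E$ is a divisor on $V$ and $\pi$ contracts no divisor other than possibly $E$. Write $K_V+\Delta_V=\pi^*(K_X+\Delta)$ and $\Theta:=\Delta_V-(1-a)E$. Then $\Theta$ is effective, $(V,\Theta)$ is klt, and
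$$-(K_V+\Theta)=\pi^*H+(1-a)E.$$
A Mori program for $K_V+\Theta$ over $X$ involves only rays that are positive on $E$, so it does not contract $E$. After running it with scaling \cite{BCHM}, we may assume that $-E$ is $\pi$-nef.

We claim that $N:=\pi^*H-\frac{1}{4n}E$ is nef. By the cone theorem \cite[Theorem 3.7]{KM}, $\overline{\operatorname{NE}}(V)$ is generated by its part where $K_V+\Theta\geq 0$, and by classes of rational curves $C$ with
$$\pi^*H\cdot C+(1-a)E\cdot C\leq 2n.$$
On the first part $E$ is non-positive, so $N$ is non-negative. Let $C$ be one of the rational curves, and assume that $E\cdot C>0$. Then $C$ is not contracted by $\pi$, hence $\pi^*H\cdot C\geq 1$. On the other hand $E\cdot C\leq 4n$. Thus $N\cdot C\geq 0$, and the claim follows.

The divisor $N-(K_V+\Delta_V)=N+\pi^*H$ is nef and big, so $N$ is semiample by the base point free theorem. Choose an effective $N'\sim_\Q N$ and set $\Gamma:=\pi_*(N'+\frac{1}{4n}E)$. Then $\pi^*\Gamma=N'+\frac{1}{4n}E$, so $\ord_E\Gamma\geq\frac{1}{4n}$. We take as $c$ the lc threshold of $\Gamma$ with respect to $(X,\Delta)$.
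\end{proof}

\section{Fano varieties with large Picard number}\label{Large}

This section proves Theorem \ref{examples}, and does not depend on section \ref{Centers}.

\subsection{Blowing up a cone}

\begin{parg}\label{cone}
Let $S$ be a normal projective variety of positive dimension. Let $L$ be an ample line bundle on $S$ such that the ring $R:=\bigoplus_{m\geq 0}H^0(S,mL)$ is generated in degree one. Set
$$X_0:=\operatorname{Proj}R[x_0,x_1],\qquad \deg x_0=\deg x_1=1,\qquad A:=\ol_{X_0}(1).$$
Then $X_0$ is normal of dimension $\dim S+2$, and $A$ is very ample. It embeds $X_0$ as a cone over $S$, whose vertex is a line $\ell$.

We identify $S$ with $\{x_0=x_1=0\}\subset X_0$. The open set $X_0\smallsetminus\ell$ is the total space of $L\oplus L$, and $S$ is its zero section. In particular $X_0$ is locally isomorphic to $S\times\A^2$ near $S$.

Consider $p\colon P:=\pr_S(\ol\oplus\ol\oplus L)\to S$. Its tautological bundle defines a birational morphism $f\colon P\to X_0$. The exceptional locus of $f$ is a divisor $D\cong S\times\pr^1$, which is mapped onto $\ell$. We have
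$$D\sim f^*A-p^*L\quad\text{and}\quad K_P+D\sim p^*K_S-2f^*A.$$
\end{parg}

\begin{lemma}\label{conesing}
In the setting of \ref{cone}, let $(S,B)$ be an lc pair with $K_S+B\sim_\Q-\theta L$, where $0\leq\theta\leq 1$. Let $B_0\subset X_0$ be the cone over $B$. Then $(X_0,B_0)$ is lc, and
$$-(K_{X_0}+B_0)\sim_\Q(2+\theta)A.$$
If $B$ is integral and $K_S+B\sim 0$, then $-(K_{X_0}+B_0)\sim 2A$.
\end{lemma}

\begin{proof}
The relations in \ref{cone} give
$$K_P+p^*B+(1-\theta)D\sim_\Q-(2+\theta)f^*A,$$
with linear equivalence in the last case of the statement. Pushing forward, we get the formulas for $K_{X_0}+B_0$. It follows that the left-hand side equals $f^*(K_{X_0}+B_0)$. Locally over $S$, the pair $(P,p^*B+(1-\theta)D)$ is the product of $(S,B)$ with a plane carrying a line of coefficient $1-\theta$. Hence it is lc.
\end{proof}

\begin{parg}\label{blowup}
Let $Z_1,\dots,Z_k\subsetneq S$ be pairwise disjoint closed subvarieties, and let $\mathcal{I}\subset\ol_S$ be the ideal of their union. We assume that $\mathcal{I}\otimes L$ is globally generated. This holds, together with the assumption in \ref{cone}, whenever $L$ is a sufficiently large multiple of an ample line bundle.

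Let $\mathcal{J}\subset\ol_{X_0}$ be the ideal of $Z_1\cup\cdots\cup Z_k$ in $X_0$, and let
$$\sigma\colon X\longrightarrow X_0$$
be its blow-up. Write $\mathcal{J}\ol_X=\ol_X(-E)$ and $E=E_1+\cdots+E_k$, where the Cartier divisor $E_j$ lies over $Z_j$.
\end{parg}

\begin{proposition}\label{construction}
In the setting of \ref{conesing} and \ref{blowup}, let $\Delta\subset X$ be the transform of $B_0$. Assume that $X$ is normal, and that
$$K_X+\Delta=\sigma^*(K_{X_0}+B_0)+(1+a)E\quad\text{with }0\leq a<1.$$
Then we have the following:
\begin{enumerate}[$(1)$]
\item $-(K_X+\Delta)$ is ample, and has degree at least $1-a$ on every curve;
\item $2\sigma^*A-E$ is very ample;
\item the classes of $\sigma^*A,E_1,\dots,E_k$ are linearly independent, so that $\rho_X>k$.
\end{enumerate}
\end{proposition}

\begin{proof}
The sheaf $\mathcal{J}\otimes A$ is generated by $x_0$, $x_1$, and $H^0(S,\mathcal{I}\otimes L)$. These sections give a closed immersion $X\hookrightarrow X_0\times\pr^h$, and the hyperplane class of $\pr^h$ restricts to $M:=\sigma^*A-E$. Thus $M$ is nef and $\sigma^*A+M$ is very ample, which is $(2)$.

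By Lemma \ref{conesing} we have
$$-(K_X+\Delta)\sim_\Q(2+\theta)\sigma^*A-(1+a)E=(1-a)(\sigma^*A+M)+2aM+\theta\,\sigma^*A.$$
The last two summands are nef, so we get $(1)$.

For each $j$ let $C_j\subset E_j$ be a curve contracted by $\sigma$. Then $E_j\cdot C_j<0$, while $\sigma^*A\cdot C_j=0$ and $E_i\cdot C_j=0$ for $i\neq j$. This yields $(3)$.
\end{proof}

\begin{example}[Proof of Theorem \ref{examples}$(iii)$]\label{pair}
Let $S$ be a smooth projective toric surface with at least $k$ fixed points, and $B$ its toric boundary. Then $K_S+B\sim 0$. Let $Z_1,\dots,Z_k$ be distinct fixed points.

The fourfold $X_0$ is toric, and each $Z_j$ is a smooth fixed point of $X_0$ where $B_0$ has multiplicity $2$. Hence $X$ is toric, $\Delta$ is reduced and invariant, $E_j\cong\pr^3$, and
$$K_X+\Delta=\sigma^*(K_{X_0}+B_0)+(3-2)E.$$
Proposition \ref{construction} applies with $a=0$, and $-(K_X+\Delta)\sim 2\sigma^*A-E$ is very ample. Notice that the toric pair $(X,\Delta)$ is lc.
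\end{example}

\subsection{The Gorenstein case}\label{gor}

To dispense with the boundary, we replace the toric surface by a threefold with trivial canonical bundle and many disjoint lc centers.

\begin{lemma}\label{local}
Let $F=\{t_1^3+t_2^3+\mu^3=0\}\subset\A^N$, where $t_1,t_2$ are coordinates, and $\mu$ is either $1$ or a product of distinct coordinates other than $t_1,t_2$. Then $F$ is normal and lc.
\end{lemma}

\begin{proof}
The hypersurface $F$ is singular only along $t_1=t_2=\mu=0$, which is empty or of codimension $2$ in $F$. So $F$ is normal.

For a sum of functions in disjoint sets of variables, the lc threshold at a common zero is the minimum of $1$ and the sum of the thresholds \cite[Proposition 8.21]{Kol97}. At a singular point of $F$, each of $t_1^3$, $t_2^3$, $\mu^3$ has threshold $1/3$. Therefore $(\A^N,F)$ is lc, and so is $F$ by adjunction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}$(i)$]
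We may assume that $k\geq 2$. Let $T$ be a smooth projective toric surface whose boundary is a cycle of $2k$ curves $B_1,\dots,B_{2k}$, in cyclic order. Let $s\in H^0(T,\omega_T^{-1})$ be an equation of the boundary.

Consider the smooth toric fourfold
$$q\colon V:=\pr_T(\ol\oplus\ol\oplus\omega_T^{-1})\longrightarrow T.$$
It has relative coordinates $t_1,t_2\in H^0(\ol_V(1))$ and $t_0\in H^0(\ol_V(1)\otimes q^*\omega_T)$, and $\omega_V\cong\ol_V(-3)$. Thus
$$S:=\{t_1^3+t_2^3+(st_0)^3=0\}\subset V$$
is an anticanonical divisor, and $\omega_S\cong\ol_S$. The sequence $0\to\omega_V\to\ol_V\to\ol_S\to 0$ shows that $S$ is connected, and that $H^1(S,\ol_S)=H^2(S,\ol_S)=0$.

The threefold $S$ is smooth outside $\{t_1=t_2=s=0\}$. Near this locus we can set $t_0=1$, and Lemma \ref{local} applies. So $S$ is a normal lc variety. Define
$$Z_j:=\{t_1=t_2=0\}\cap q^{-1}(B_{2j})\quad\text{for }j=1,\dots,k.$$
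These are pairwise disjoint smooth curves in $S$. We carry out the construction \ref{blowup} with $B=0$ and $\theta=0$.

\medskip

Let us describe $X$ over a point of $Z_j$. In suitable local analytic coordinates $u,v,t_1,t_2,x_0,x_1$, we have
$$X_0=\{t_1^3+t_2^3+u^3g^3=0\}\subset\A^6,\qquad Z_j=\{u=t_1=t_2=x_0=x_1=0\}.$$
Here $u$ is an equation of $B_{2j}$; moreover $g=v$ over a node of the boundary of $T$, and $g=1$ elsewhere. Then $X$ is the transform of $X_0$ in the blow-up of $\A^6$ along $Z_j$. Keeping the same names for the coordinates, its equations are:
\begin{enumerate}[$\bullet$]
\item $t_1^3+t_2^3+u^3g^3=0$ in the charts of $x_0$ and of $x_1$;
\item $t_1^3+t_2^3+g^3=0$ in the chart of $u$;
\item $1+t_2^3+u^3g^3=0$ in the chart of $t_1$, and symmetrically for $t_2$.
\end{enumerate}
The last equation defines a smooth hypersurface, and Lemma \ref{local} applies to the others. Together with Lemma \ref{conesing}, this shows that $X$ is normal and lc.

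The fibers of $E_j\to Z_j$ are cubic hypersurfaces in $\pr^4$, and the general one is a cone over a smooth plane cubic. Hence $E_j$ is a prime divisor.

The center $Z_j$ has codimension $5$ in $\A^6$, and $X_0$ has multiplicity $3$ along it. By adjunction
$$K_X=\sigma^*K_{X_0}+(4-3)E.$$
Proposition \ref{construction} applies with $a=0$. Hence $\rho_X>k$, and $-K_X\sim 2\sigma^*A-E$ is Cartier and very ample.

\medskip

It remains to see that $X$ is Cohen--Macaulay. Outside $\ell$ it has hypersurface singularities. If $L$ is sufficiently positive, Serre vanishing and duality give $H^i(S,mL)=0$ for $i=1,2$ and all $m\neq 0$. We have seen that this holds for $m=0$ too. So the ring $R$ is Cohen--Macaulay (see \cite[\S 3.1]{Kol13}), and the same is true for $X_0$ along $\ell$.
\end{proof}

\subsection{The toric case}

Here we need a Fano variety $S$ with many points of small log discrepancy.

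\begin{lemma}\label{manypoints}
Let $k$ and $m$ be positive integers, and $r:=3m+1$. There exists a toric Fano threefold with $k$ fixed points of type $\frac1r(1,1,1)$.
\end{lemma}

\begin{proof}
Let $N$ be the lattice of polynomials in $\mathbb{Z}[t]$ of degree at most $2$. For $j=1,\dots,k$ set $s_j:=t-2j$ and
$$v_{j,1}:=ms_j^2-r,\qquad v_{j,2}:=ms_j^2+s_j-r,\qquad v_{j,3}:=(m+1)s_j^2-s_j-r.$$
Their sum is $rw_j$, where $w_j:=s_j^2-3$. Since $v_{j,1}-mw_j=-1$ and $v_{j,2}-v_{j,1}=s_j$, the elements $v_{j,1},v_{j,2},w_j$ form a basis of $N$. Therefore $v_{j,1},v_{j,2},v_{j,3}$ are primitive, and they span the cone of the quotient singularity $\frac1r(1,1,1)$.

Let $Q\subset N_\R$ be the convex hull of all the $v_{j,i}$ and of the primitive elements
$$\pm 1,\qquad 4k^2\pm t,\qquad 4k^2\pm t^2.$$
These last six elements positively span $N_\R$, so the origin is an interior point of $Q$. The vertices of $Q$ are primitive, hence the fan over its faces defines a toric Fano threefold.

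Evaluation at $t=2j$ is a linear form on $N_\R$, equal to $-r$ on $v_{j,1},v_{j,2},v_{j,3}$. It is greater than $-r$ on $v_{h,i}$ for $h\neq j$, because $|s_h(2j)|\geq 2$. On the six additional elements it is at least $-1$. Thus $v_{j,1},v_{j,2},v_{j,3}$ are the vertices of a facet of $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}$(ii)$]
Choose $r=3m+1\geq 4$ such that $1-3/r\geq\iota$. Let $S$ be given by Lemma \ref{manypoints}, and let $Z_1,\dots,Z_k$ be its points of type $\frac1r(1,1,1)$. We carry out the construction \ref{blowup} with $B=0$ and $L=-dK_S$, where $d$ is large and divisible; so $\theta=1/d$.

Near $Z_j$, the variety $S$ is the affine cone over $(\pr^2,\ol(r))$. Hence $X_0$, being locally $S\times\A^2$, is the affine cone over the variety $(F,\ol_F(1))$ obtained by applying \ref{cone} to $(\pr^2,\ol(r))$. Its coordinate ring is normal and generated in degree one. So the blow-up of the vertex is the total space of $\ol_F(-1)$, and $E_j\cong F$ is the zero section.

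In particular $X$ is normal, and it is toric because $X_0$ is toric and the $Z_j$ are fixed points. Lemma \ref{conesing}, applied to $\pr^2$ with $\theta=3/r$, gives $-K_F\sim_\Q(2+3/r)\,\ol_F(1)$. Thus $K_X$ is $\Q$-Cartier, and by adjunction along the $E_j$
$$K_X=\sigma^*K_{X_0}+\Bigl(1+\frac3r\Bigr)E.$$
Proposition \ref{construction} applies with $a=3/r$, and gives the statement.
\end{proof}

\section{Applications}\label{Appl}

We now combine the two previous sections. The bound for $\iota>1$ is obtained by the usual method of creating an lc center and restricting to it.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\iota\leq 1$. The varieties in Theorem \ref{examples}$(i)$ and the pairs in Theorem \ref{examples}$(iii)$ have pseudo-index at least $1$. So do their products with copies of $\pr^1$. Hence the Picard number is unbounded in all the stated dimensions.

Conversely, we show by induction on $n$ that for every $\iota>1$ the Picard number is bounded on log Fano pairs of dimension at most $n$ and pseudo-index at least $\iota$. The case $n=0$ is trivial. Let $(X,\Delta)$ be such a pair of dimension $n\geq 1$, and set
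$$\iota':=\frac{1+\iota}{2}>1,\qquad \delta:=\frac{\iota-1}{8n\iota}<\frac12.$$

Suppose first that $(X,\Delta)$ is $\delta$-lc. By \cite[Theorem 1.1]{Bir}, the $n$-dimensional projective varieties carrying a $\delta$-lc boundary $\Delta$ with $-(K_X+\Delta)$ nef and big form a bounded family. In such a family the second Betti number is bounded, and so is $\rho_X$.

Suppose now that $(X,\Delta)$ is not $\delta$-lc. If it is not klt, set $\Delta':=\Delta$. Otherwise Lemma \ref{cheap} gives an lc, non-klt pair $(X,\Delta')$ with
$$-(K_X+\Delta')\sim_\Q-(1-c)(K_X+\Delta),\qquad c\leq 4n\delta=\frac{\iota-1}{2\iota}.$$
In both cases $(X,\Delta')$ is a log Fano pair which is not klt, with pseudo-index at least $\iota'$.

Let $Y\subsetneq X$ be a minimal lc center of $(X,\Delta')$. Since $\iota'>1$, Theorem \ref{lefschetz} gives $\N(Y,X)=\N(X)$, and hence $\rho_X\leq\rho_Y$. By \cite[Theorem 4.1]{FG}, $Y$ is normal and carries an effective $\Q$-divisor $\Delta_Y$ such that $(Y,\Delta_Y)$ is klt and
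$$K_Y+\Delta_Y\sim_\Q(K_X+\Delta')_{|Y}.$$
Thus $(Y,\Delta_Y)$ is a log Fano pair of dimension less than $n$ and pseudo-index at least $\iota'$. By induction $\rho_Y$ is bounded.
\end{proof}

For Corollary \ref{toric} we still need to treat the value $\iota=1$. The argument below is that of He and Nill \cite{HN} for reflexive polytopes, which builds on \cite{Cas06,Fuj19}. We only observe that, for a linear bound, integrality of the vertices can be replaced by a lower bound on the lengths of the edges.

\begin{lemma}\label{toricbound}
Let $(X,\Delta)$ be a klt log Fano pair of dimension $n\geq 2$ and pseudo-index at least $1$, with $X$ toric and $\Delta$ invariant. Then $\rho_X\leq 3n-2$.
\end{lemma}

\begin{proof}
Let $v$ range over the primitive generators of the rays of the fan, and write $-(K_X+\Delta)=\sum a_vD_v$, with $0<a_v\leq 1$. The polytope of this divisor is
$$\Pi=\{u\,|\,h_v(u)\geq 0\text{ for all }v\},\quad\text{where }h_v(u):=\langle u,v\rangle+a_v.$$
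The origin is an interior point of $\Pi$. The lattice lengths of the edges of $\Pi$ are the degrees of the invariant curves, so they are at least $1$. Hence if $h_v$ decreases along an edge, it drops by at least $1$. At a vertex where $h_v>0$, there is always an edge along which $h_v$ decreases. It follows that at every vertex, $h_v$ is either $0$ or at least $1$.

The invariant $\R$-Cartier divisors $\sum d_vD_v$ form a vector space of dimension $n+\rho_X$. Choose a set $\mathcal{B}$ of generators such that the forms $d_v$, for $v\in\mathcal{B}$, are a basis of its dual. Let $u$ be a vertex of $\Pi$ minimizing $\sum_{v\in\mathcal{B}}h_v$. Split $\mathcal{B}$ into $\mathcal{B}_0$, $\mathcal{B}_1$, $\mathcal{B}_2$, according to whether $h_v(u)$ is zero, lies in $[1,2)$, or is at least $2$. Then
$$|\mathcal{B}_1|+2|\mathcal{B}_2|\leq\sum_{v\in\mathcal{B}}h_v(u)\leq\sum_{v\in\mathcal{B}}h_v(0)\leq|\mathcal{B}|,$$
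so that $|\mathcal{B}_2|\leq|\mathcal{B}_0|$.

The vector $-u$ is interior to the strictly convex cone spanned by the edge directions at $u$. Hence these directions positively span the quotient by $\R u$. By Steinitz's theorem, some $l\leq 2n-2$ of them, say $e_1,\dots,e_l$, already do so. There is then a relation $\sum\lambda_ie_i=-\lambda u$ with all $\lambda_i>0$, and $\lambda>0$ by strict convexity. In particular $e_1,\dots,e_l$ span the whole space. Let $u_i$ be the other vertex of the edge with direction $e_i$.

Take $v\in\mathcal{B}_1$. We have $\langle -u,v\rangle=a_v-h_v(u)\leq 0$ and $v\neq 0$, so $\langle e_i,v\rangle<0$ for some $i$. Then $h_v(u_i)<1$, which forces $h_v(u_i)=0$.

An invariant $\R$-Cartier divisor determines, for every vertex $w$, a vector $m_w$ such that $d_v=-\langle m_w,v\rangle$ whenever $h_v(w)=0$. Moreover $m_{u_i}-m_u\in\R e_i$. So the forms $d_v$ with $v\in\mathcal{B}_0$ depend only on $m_u$, and those with $v\in\mathcal{B}_0\cup\mathcal{B}_1$ depend only on $m_u$ and $l$ further parameters. By linear independence, $|\mathcal{B}_0|\leq n$ and $|\mathcal{B}_0|+|\mathcal{B}_1|\leq 3n-2$. We conclude that $n+\rho_X=|\mathcal{B}|\leq 4n-2$.
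\end{proof}

Example \ref{pair} shows that in Lemma \ref{toricbound} one cannot replace klt by lc.

\begin{proof}[Proof of Corollary \ref{toric}]
Toric Fano varieties are klt, so Lemma \ref{toricbound} gives the bound for $\iota\geq 1$. For $\iota<1$, take products of the varieties in Theorem \ref{examples}$(ii)$ with copies of $\pr^1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{defect}]
Let $X$ be as in section \ref{gor}. The divisors $E_2,\dots,E_k$ are disjoint from $E_1$, so they vanish on $\N(E_1,X)$. Their classes are linearly independent by \ref{construction}$(3)$, hence $\codim\N(E_1,X)\geq k-1$.
\end{proof}

\end{document}
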